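\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\bom}{\bar{\omega}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\X}{\mathsf{X}}
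\newcommand{\indic}{\mathbf{1}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}

\title[Trend to the Lamb--Oseen vortex]{Trend to the Lamb--Oseen vortex for inviscid flows with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aryan, Rosenzweig, and Staffilani showed that a strong It\^o random diffusion drives a class of inviscid flows to equilibrium with high probability. We determine the long-time behavior of the planar Euler equation under Stratonovich transport noise, which only rearranges the vorticity. For every fixed isotropic noise, however weak or smooth, and for data of any size and sign, the velocity converges in the energy norm to a Lamb--Oseen vortex of the Navier--Stokes equation. The viscosity of this vortex is the eddy viscosity of the noise. The convergence holds in mean square and, for power-law spectra, almost surely at an algebraic rate. For Kraichnan noise, we also prove that the center of the vortex obeys a central limit theorem on the scale $\sqrt{\log t}$.
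\end{abstract}
\maketitle

\section{Introduction}
Buckmaster et al.\ \cite{BNSW} and Rosenzweig and Staffilani \cite{RS} proved that an It\^o \emph{random diffusion} yields global solutions of inviscid active scalar equations with high probability. The latter paper, which is set in the whole space, asked for a description of the solutions as $t\to\infty$. Aryan, Rosenzweig, and Staffilani \cite{ARS} supplied one on the torus: after a random change of unknown, solutions converge exponentially fast to the uniform distribution. The data must be Gevrey and small compared with the noise. The mechanism is a fractional Laplacian that the It\^o integral leaves in the transformed equation, and it disappears if one uses the Stratonovich integral \cite[Remark 1.1]{RS}.

Behind these results lies the question of whether noise can select the final state of an inviscid fluid without damping it and without any smallness assumption. We answer this question for the Euler equation in the plane with isotropic transport noise. In this model the vorticity is still carried by an incompressible flow. We show that every solution nevertheless forgets everything about its initial datum except the total circulation, and approaches the same self-similar vortex that attracts \emph{viscous} planar flows \cite{GW}.

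\subsection{The model}
We consider the equation
\begin{equation}\label{eq:spde}
\begin{cases}
d\om + u\cdot\nabla\om\,dt + \sum_j\sigma_j\cdot\nabla\om\circ dW_j = 0\\
u=\Ks\ast\om,\qquad \om|_{t=0}=\om^0
\end{cases}
\qquad (t,x)\in\R_+\times\R^2,
\end{equation}
where $\Ks(x)=\frac{x^\perp}{2\pi|x|^2}$ and the $W_j$ are independent standard Brownian motions. See \cite{Holm,FP} for derivations of this model. The fields $\sigma_j$ are bounded, continuous, and divergence-free, and the noise is homogeneous and isotropic:
\begin{equation}\label{eq:cov}
\sum_j\sigma_j(x)\otimes\sigma_j(y)=\int e^{i\xi\cdot(x-y)}\frac{\xi^\perp\otimes\xi^\perp}{|\xi|^2}\,\q(d\xi),
\end{equation}
where the spectrum $\q$ is a nonzero, finite, rotation-invariant measure on $\R^2\setminus\{0\}$. The main example is the Kraichnan spectrum \cite{K68},
\begin{equation}\label{eq:kraich}
\q(d\xi)=\nu^2(1+|\xi|^2)^{-1-\alpha}d\xi,\qquad \nu,\alpha>0.
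\end{equation}
The \emph{eddy viscosity} is $\ka\coloneqq\frac14\q(\R^2)$, so that \eqref{eq:cov} equals $2\ka\I$ when $x=y$.

The initial datum is deterministic, and we assume throughout that
\begin{equation}\label{eq:data}
\om^0\in L^1\cap L^2,\qquad |x|\om^0\in L^1.
\end{equation}
Its circulation is $\Gamma\coloneqq\int\om^0dx$. By a \emph{solution}, we mean an adapted process $\om^t$, defined along with the $W_j$ on some filtered probability space $(\Omega,\{\Fc^t\},\P)$ satisfying the usual conditions, with the following properties. Its paths are weakly continuous in $L^2$; for some constant $M$,
\begin{equation}\label{eq:M}
\sup_{t\geq0}\big(\|\om^t\|_{L^1}+\|\om^t\|_{L^2}\big)\leq M\quad\text{almost surely};
\end{equation}
and for every $\phi\in C_c^\infty$, almost surely for all $t$,
\begin{equation}\label{eq:weak}
\langle\om^t,\phi\rangle=\langle\om^0,\phi\rangle+\int_0^t\langle\om^r,u^r\cdot\nabla\phi+\ka\Delta\phi\rangle\,dr+\sum_j\int_0^t\langle\om^r,\sigma_j\cdot\nabla\phi\rangle\,dW_j^r.
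\end{equation}
The Laplacian in \eqref{eq:weak} is the It\^o--Stratonovich correction. For regular noise it does not smooth the solution, and every $L^p$ norm of $\om$ is conserved.

Solutions are produced by the usual compactness argument. See \cite{CM,GL,GLP} for constructions in the plane, and \cite{BFM} for the Yudovich theory on the torus. Our results apply to every solution, so we need neither uniqueness nor a particular construction.

\subsection{Main results}
The Navier--Stokes vorticity equation with viscosity $\ka$,
\begin{equation}\label{eq:NS}
\p_t\bom+\bar u\cdot\nabla\bom=\ka\Delta\bom,\qquad\bar u=\Ks\ast\bom,
\end{equation}
has the self-similar solution $\bom^t=\Gamma G^t$, $\bar u^t=\Gamma U^t$, known as the Lamb--Oseen vortex, where
\begin{equation}
G^t(x)\coloneqq\frac{1}{4\pi\ka t}e^{-\frac{|x|^2}{4\ka t}},\qquad U^t(x)\coloneqq\frac{x^\perp}{2\pi|x|^2}\Big(1-e^{-\frac{|x|^2}{4\ka t}}\Big).
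\end{equation}

\begin{thm}\label{thm:main}
Let $\q$ be any spectrum as above, and let $\om^0$ satisfy \eqref{eq:data}. Then every solution of \eqref{eq:spde} satisfies
\begin{equation}\label{eq:ms}
\lim_{t\to\infty}\E\,\|u^t-\Gamma U^t\|_{L^2(\R^2)}^2=0.
\end{equation}
Suppose in addition that there are $c,p>0$ such that
\begin{equation}\label{eq:H}
\forall r\geq1,\qquad \q(\{|\xi|\leq1/r\})\leq c^{-1}r^{-1/p}\quad\text{and}\quad\q(\{|\xi|\geq r\})\geq c\,r^{-p},
\end{equation}
as is the case for \eqref{eq:kraich} with any $\nu,\alpha>0$. Then there is a deterministic $\beta>0$ such that, with probability one,
\begin{equation}\label{eq:as}
\|u^t-\Gamma U^t\|_{L^2(\R^2)}=O(t^{-\beta})\qquad\text{as }t\to\infty.
\end{equation}
\end{thm}

The noise displaces a single particle by a distance of order $\sqrt t$. Our second result shows that it displaces the vortex as a whole far less. Fix $\chi\in C_c^\infty$ equal to one near the origin, and define the first moment $P^t$ as the limit in probability of $\int x\chi(x/R)\om^t(x)\,dx$ as $R\to\infty$.

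\begin{thm}\label{thm:clt}
Let $\q$ be the Kraichnan spectrum \eqref{eq:kraich}. For every solution, $P^t$ is well defined, and $P^t/\sqrt{\log t}$ converges in law, as $t\to\infty$, to the centered Gaussian with covariance $\alpha\Gamma^2\I$.
\end{thm}

When $\Gamma\neq0$, the limit law of the center $P^t/\Gamma$ therefore depends on neither the initial datum nor the intensity $\nu$.

\begin{remark}
The $L^2$ norm of the velocity is invariant under parabolic scaling, so \cref{thm:main} says that $t\,\om^t(\sqrt t\,\cdot)\to\Gamma G^1$ in $\dot H^{-1}$. If $\Gamma\ne0$, this is false for any other value of the viscosity. For regular noise, the convergence cannot hold in $L^2$, because $\|\om^t\|_{L^2}$ is conserved. In fact, conservation gives
\[
\|\om^0\|_{L^2}^2\leq\|\nabla\om^t\|_{L^2}\|u^t-\Gamma U^t\|_{L^2}+O(t^{-1/2}),
\]
so $\|\nabla\om^t\|_{L^2}\to\infty$ in probability for \emph{every} nonzero datum.
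\end{remark}

\begin{remark}
An atom of $\q$ at $\xi=0$ would represent random translations. On their own, these leave every steady vortex intact. No other nondegeneracy is required in \eqref{eq:ms}, and $\q$ may even be concentrated on one circle. Isotropy, on the other hand, is essential to our proof. The exponent $\beta$ depends on $\q$ and on the bounds for the solution, and we do not claim that it is optimal. We do not know whether almost sure convergence holds for all spectra, although it does for some $C^\infty$ noises (see \cref{rem:smooth}).
\end{remark}

Without noise, nothing like \cref{thm:main} is true. Every radial vorticity is stationary, dipoles travel forever, and the long-time behavior of general solutions is largely conjectural (see \cite{DE}). For \eqref{eq:NS}, the global stability of the Oseen vortex is the theorem of Gallay and Wayne \cite{GW}. Describing a turbulent vortex by the Oseen formula with an eddy viscosity is a classical hypothesis, going back to Squire \cite{Squire}. \Cref{thm:main} proves this hypothesis for the model \eqref{eq:spde}, at every Reynolds number $|\Gamma|/\ka$.

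The closest earlier results are the scaling limits of Galeati \cite{Gal} and Flandoli, Galeati, and Luo \cite{FGL1,FGL2}, recently strengthened by Luo and Tang \cite{LT}. They derive \eqref{eq:NS} from \eqref{eq:spde} on the torus, for a fixed datum, along a sequence of noises whose correlation length tends to zero. In our problem the noise is fixed. Parabolic rescaling does shrink its correlation length, but it also concentrates the datum into a point vortex. The enstrophy, on which those estimates rest, then diverges.

For a fixed noise, mixing is known for passive scalars (e.g., \cite{GY}). For \eqref{eq:spde} with the rough spectrum \eqref{eq:kraich}, $\alpha<1$, Coghi and Maurelli \cite{CM} found a coercive term in the energy balance and used it to prove well-posedness. Anomalous regularity and dissipation in the rough case are studied in \cite{GGM,GLP,LT}. To our knowledge, no previous work identifies the asymptotic profile of solutions to \eqref{eq:spde}, for any choice of noise.

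\subsection{Comments on the proof}
We use the energy in place of the enstrophy, an idea we take from \cite{CM}. An angular average shows that isotropic noise never increases the mean energy, and gives the exact loss at each frequency (\cref{lem:ang}). This is in the spirit of Kraichnan's analysis of two-dimensional eddy viscosity \cite{K76} and of the flux computations in \cite{GGM}.

Two difficulties remain. The energy is infinite when $\Gamma\neq0$, and for smooth noise the loss is weak, or zero, at high frequencies. We handle the first by following only the energy below the diffusive scale. This shows that the \emph{coarse-grained} enstrophy is $O(1/t)$ on average, as it would be for a viscous fluid. We handle the second by using the quadratic variation to pass smallness from each frequency ball to a larger one.

We then restart \eqref{eq:NS} from the coarse-grained vorticity at a well-chosen time. The relative energy of the two flows is a supermartingale up to small errors, so they stay close for a long time. To conclude, we need the Navier--Stokes flow to approach the Oseen vortex at a uniform rate, knowing only that its datum is near a point vortex in a weak norm. The weighted estimates of \cite{GW} do not apply directly, since we have no control of $|\om^t|$ on the diffusive scale. We prove the required estimate in \cref{prop:NS}.

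\subsection{Organization of paper}
\Cref{sec:energy} contains the a priori estimates for \eqref{eq:spde}, collected in \cref{prop:apriori}. \Cref{sec:NS} is deterministic and proves \cref{prop:NS}. In \cref{sec:equi}, we compare the two equations and deduce \cref{thm:main,thm:clt}.

\subsection{Notation}
Time is written as a superscript, and $x^\perp=(-x_2,x_1)$. We set $\hat g(k)=\int e^{-ik\cdot x}g(x)\,dx$. In integrals over $k$, the symbol $dk$ denotes $(2\pi)^{-2}$ times Lebesgue measure, so that $\|g\|_{\dot H^s}^2=\int|k|^{2s}|\hat g|^2dk$ and $\|\Ks\ast g\|_{L^2}=\|g\|_{\dot H^{-1}}$. The Fourier multiplier with symbol $f$ is $\Ts_f$. The space $L^2(m)$ has norm $\|(1+|x|^2)^{m/2}g\|_{L^2}$.

A process $F^t$, $t\geq s$, \emph{has drift} $b^t$ if $F^t-\int_s^tb^r\,dr$ is a continuous martingale. Constants $C$ may depend on $\q$, $M$, $\Gamma$, and $\||x|\om^0\|_{L^1}$, but never on time.

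\section{Energy estimates}\label{sec:energy}
The main result of this section is \cref{prop:apriori}, which says that on average a solution has the size of a viscous vortex. Define
\begin{equation}
\Phi(k)\coloneqq\frac12\int\min\Big(1,\frac{|k|^2}{|\xi|^2}\Big)\q(d\xi),\qquad D(k)\coloneqq2\ka-\Phi(k)\geq0.
\end{equation}
These functions are radial, and we also regard them as functions of $|k|$. The function $\Phi$ is nondecreasing, $\Phi(0+)=0$, and
\begin{equation}\label{eq:PhiD}
\Phi(r)\leq\tfrac12\q(\{|\xi|\leq r^{1/2}\})+2\ka r,\qquad D(r)\geq\tfrac38\q(\{|\xi|\geq2r\}).
\end{equation}
Fix $\rho>0$ with $D(\rho)\geq\ka$. The coarse-grained enstrophy, the small-scale energy, and the time average of the latter are
\begin{equation}
Z^t\coloneqq\int_{|k|\leq\rho}|\hat\om^t|^2dk,\qquad\Ec^t\coloneqq\int_{|k|\geq\rho/2}\frac{|\hat\om^t|^2}{|k|^2}dk,\qquad\eta(T)\coloneqq\frac1T\int_T^{2T}\E\,\Ec^t\,dt.
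\end{equation}

\begin{prop}\label{prop:apriori}
For all $T\geq1$ and $k\in\R^2$,
\begin{align}
\int_T^{2T}\E\,Z^t\,dt&\leq C,\label{eq:Zbd}\\
\E\,|\hat\om^T(k)-\Gamma|^2&\leq C\min(1,|k|^2T).\label{eq:low}
\end{align}
Moreover, $\eta(T)\to0$ as $T\to\infty$. Under \eqref{eq:H}, one has $\eta(T)\leq CT^{-2/(p+2)}$.
\end{prop}

\subsection{It\^o formula for quadratic functionals}
By the Hardy--Littlewood--Sobolev inequality, $\|u\|_{L^4}\leq C\|\om\|_{L^{4/3}}$. Hence $u\om$ is bounded in $L^1\cap L^{4/3}$. Since $\Ks$ is odd, the symmetrization of \cite{Schochet} gives, for every bounded Lipschitz field $b$,
\begin{equation}\label{eq:sym}
\Big|\int\om\,u\cdot b\,dx\Big|=\frac12\Big|\iint\Ks(x-y)\cdot\big(b(x)-b(y)\big)\om(x)\om(y)\,dx\,dy\Big|\leq\frac{\|\nabla b\|_{L^\infty}}{4\pi}\|\om\|_{L^1}^2.
\end{equation}
Because $\om$ and $u\om$ are bounded in $L^1$, a cutoff argument extends \eqref{eq:weak} to $\phi=e^{-ik\cdot x}$. We obtain
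\begin{equation}\label{eq:fourier}
d\hat\om(k)=-\big(\ka|k|^2\hat\om(k)+ik\cdot\widehat{u\om}(k)\big)dt+dm(k),
\end{equation}
where $|k\cdot\widehat{u\om}(k)|\leq C|k|^2$ by \eqref{eq:sym}. By \eqref{eq:cov}, the continuous martingale $m(k)$ satisfies
\begin{equation}\label{eq:qv}
\frac{d}{dt}\big[m(k),\overline{m(k)}\big]=\int\frac{(k\cdot\xi^\perp)^2}{|\xi|^2}|\hat\om(k-\xi)|^2\q(d\xi)\leq2\ka M^2|k|^2.
\end{equation}
In particular, $\int\om^tdx=\Gamma$ for all $t$. For a weight $f\geq0$, define
\begin{equation}
\Jc f(k)\coloneqq\int\frac{(k\cdot\xi^\perp)^2}{|\xi|^2}f(k+\xi)\,\q(d\xi).
\end{equation}

\begin{lemma}\label{lem:ang}
If $f(k)=|k|^{-2}$, then $\Jc f(k)=\Phi(k)$ for every $k\neq0$.
\end{lemma}
\begin{proof}
Integrating $\sin^2\vartheta=\frac12(1-\cos2\vartheta)$ against the Poisson kernel gives
\[
\frac1{2\pi}\int_0^{2\pi}\frac{\sin^2\vartheta}{1+2c\cos\vartheta+c^2}\,d\vartheta=\frac12
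\]
for $0\leq c<1$, and the case $c=1$ is immediate. So the average of $\frac{(k\cdot\xi^\perp)^2}{|\xi|^2|k+\xi|^2}$ over the circle $|\xi|=r$ equals $\frac{|k|^2}{2\max(|k|,r)^2}$. The claim follows from the rotation invariance of $\q$.
\end{proof}

In the next lemma, a \emph{reference solution} is a solution $\bom$ of \eqref{eq:NS} on $[s,\infty)$ that is $\Fc^s$-measurable and bounded in $L^1\cap L^2$ by a deterministic constant. The choice $\bom=0$ is allowed.

\begin{lemma}\label{lem:ito}
Let $\bom$ be a reference solution and $\zeta\coloneqq\om-\bom$. Let $f$ be even with $0\leq f(k)\leq|k|^{-2}$, and set $F^t\coloneqq\int f|\hat\zeta^t|^2dk$. If $\E F^s<\infty$, then $F$ has the bounded drift
\begin{equation}\label{eq:ito}
\int\Big(\Jc f\,|\hat\om|^2-2\ka|k|^2f\,|\hat\zeta|^2\Big)dk+2\int(u\om-\bar u\bom)\cdot\nabla\Ts_f\zeta\,dx.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that $f$ is bounded and compactly supported. The process $\hat\zeta(k)$ is bounded. It solves \eqref{eq:fourier} with $u\om-\bar u\bom$ in place of $u\om$ and with the same martingale $m(k)$. Apply It\^o's formula to $|\hat\zeta(k)|^2$ and integrate against $f(k)\,dk$. The substitution $k\mapsto k+\xi$ leaves $k\cdot\xi^\perp$ unchanged, so it turns the contribution of \eqref{eq:qv} into $\int\Jc f|\hat\om|^2dk$. Plancherel's theorem gives the last term of \eqref{eq:ito}.

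In general, apply this to $f_R\coloneqq f\indic_{1/R\leq|k|\leq R}$. We have $|k|^2f_R\leq1$ and, by \cref{lem:ang}, $0\leq\Jc f_R\leq2\ka$. By the Hausdorff--Young inequality,
\[
\|\nabla\Ts_{f_R}\zeta\|_{L^4}\leq C\big\||k|^{-1}\hat\zeta\big\|_{L^{4/3}}\leq C\big(\|\zeta\|_{L^1}+\|\zeta\|_{L^2}\big).
\]
Thus the drifts are uniformly bounded, and they converge to \eqref{eq:ito} by dominated convergence. The functionals increase to $F^t$, and their expectations stay bounded. So the martingales converge in $L^1(\Omega)$ at each time. By Doob's inequality, they also converge locally uniformly in time, in probability.
\end{proof}

\subsection{Coarse-grained enstrophy and small-scale energy}
\begin{proof}[Proof of \cref{prop:apriori}]
We begin with \eqref{eq:low}. By \eqref{eq:data}, $|\hat\om^0(k)-\Gamma|\leq C|k|$. So \eqref{eq:fourier} and \eqref{eq:qv} bound the left-hand side by $C(|k|^2+|k|^4T^2+|k|^2T)$. It is also at most $4M^2$, and \eqref{eq:low} follows.

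Next, for $\tau>0$, apply \cref{lem:ito} with $\bom=0$ and
\[
f_\tau(k)\coloneqq\frac{1-e^{-\tau|k|^2}}{|k|^2}\leq\min(\tau,|k|^{-2}).
\]
By \cref{lem:ang}, $\Jc f_\tau-2\ka|k|^2f_\tau\leq-D+2\ka e^{-\tau|k|^2}$, and $\int e^{-\tau|k|^2}|\hat\om|^2dk\leq C/\tau$ since $|\hat\om|\leq M$. For the nonlinear term, we have $\nabla\Ts_{f_\tau}\om=u^\perp-e^{\tau\Delta}u^\perp$. The field $u^\perp$ is pointwise orthogonal to $u$, and
\[
\|\nabla e^{\tau\Delta}u\|_{L^\infty}\leq\int e^{-\tau|k|^2}|\hat\om|\,dk\leq C/\tau.
\]
So the nonlinear term is at most $C/\tau$, by \eqref{eq:sym}. Setting $h_\tau(t)\coloneqq\E\int f_\tau|\hat\om^t|^2dk$ and $\Dc(t)\coloneqq\E\int D|\hat\om^t|^2dk$, we have shown that
\begin{equation}\label{eq:htau}
h_\tau'+\Dc\leq C/\tau\qquad\text{for almost every }t.
\end{equation}

Splitting the frequencies at $|k|=\rho$ gives $h_\tau\leq\frac\tau\ka\Dc+M^2\rho^{-2}$. Hence $h_\tau'\leq-\frac\ka\tau h_\tau+\frac C\tau$. Take $\tau=2T$ and integrate over $[T,2T]$. Since $\int(f_{2T}-f_T)\,dk=\frac{\log2}{4\pi}$, we get
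\[
h_{2T}(2T)\leq e^{-\ka/2}h_{2T}(T)+C\leq e^{-\ka/2}h_T(T)+C.
\]
As $h_T(T)\leq2M^2$ for $T\in[1,2]$, iteration gives $\sup_{T\geq1}h_T(T)\leq C$. Integrating \eqref{eq:htau} with $\tau=T$ now yields
\begin{equation}\label{eq:Dbd}
\int_T^{2T}\Dc(t)\,dt\leq C,
\end{equation}
which implies \eqref{eq:Zbd}.

It remains to estimate $\eta$. For $N>0$, let $z_N(T)\coloneqq\frac1T\int_T^{2T}\E\int_{|k|\leq N}|\hat\om^t|^2dk\,dt$. By \eqref{eq:M} and \eqref{eq:Dbd},
\begin{equation}\label{eq:eta}
\eta(T)\leq\frac{4}{\rho^2}z_N(T)+\frac{M^2}{N^2},\qquad z_N(T)\leq\frac{C}{T\,D(N)}.
\end{equation}
Under \eqref{eq:H}, we use \eqref{eq:PhiD} and choose $N=T^{1/(p+2)}$ to obtain the stated rate. In general, it suffices to show that $z_N(T)\to0$ for every $N$. This is clear if $\q$ has unbounded support, since then $D>0$ everywhere.

Otherwise, let $\rho_*$ be the largest value of $|\xi|$ on the support of $\q$. Then $D(\frac34\rho_*)>0$, so the claim holds for $N=\frac34\rho_*$. Suppose that it holds for some $N\geq\frac34\rho_*$. Apply \cref{lem:ito} with $\bom=0$ and $f=N^{-2}\indic_{|k|\leq N}$, take expectations, and average over $[T,2T]$. Using $|k\cdot\widehat{u\om}|\leq C|k|^2$ and Cauchy--Schwarz on the nonlinear term, we find
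\begin{equation}\label{eq:step}
\frac1T\int_T^{2T}\E\int\Jc f\,|\hat\om^t|^2dk\,dt\leq C_N\big(T^{-1}+z_N(T)+z_N(T)^{1/2}\big)\longrightarrow0.
\end{equation}
Let $N\leq|k|\leq N+\frac{\rho_*}{12}$. Consider those $\xi$ with $\frac{\rho_*}2\leq|\xi|\leq\rho_*$ whose angle with $-k$ lies in $[\frac\pi8,\frac\pi6]$. They form a set whose $\q$-measure is positive and independent of $k$. On this set, $|\xi|\leq\frac43|k|$, and therefore
\[
|k+\xi|^2\leq|k|^2-\big(\sqrt3-\tfrac43\big)|k||\xi|\leq|k|^2-\tfrac16\rho_*|k|\leq\big(|k|-\tfrac{\rho_*}{12}\big)^2\leq N^2.
\]
Also $(k\cdot\xi^\perp)^2\geq N^2|\xi|^2\sin^2\frac\pi8$ there. So $\Jc f$ is bounded below by a positive constant on this annulus, and \eqref{eq:step} gives the claim for $N+\frac{\rho_*}{12}$. Induction completes the proof.
\end{proof}

\section{Stability of the viscous point vortex}\label{sec:NS}
We now show that the solution of \eqref{eq:NS} depends H\"older continuously on its datum at a point vortex of any circulation, in a norm that requires no spatial localization.

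\begin{prop}\label{prop:NS}
Given $\ka,\bar M>0$ and $\Gamma\in\R$, there is a constant $C_*$ with the following property. Let $\ell>0$, and let $\bom$ solve \eqref{eq:NS} with
\[
\|\bom^0\|_{L^1}\leq\bar M,\qquad\|\bom^0-\Gamma\delta_0\|_{\dot H^{-3/2}}^2\leq\ell.
\]
Then
\begin{equation}
\forall t\geq C_*\ell^2,\qquad\|\bar u^t-\Gamma U^t\|_{L^2}\leq C_*(\ell^2/t)^{1/16}.
\end{equation}
\end{prop}

In this section, constants depend only on $\ka,\bar M,\Gamma$. Replacing $\bom^t$ by $\ka^{-1}\bom^{t/\ka}$, we may assume that $\ka=1$.

\subsection{Known results and semigroup estimates}
In self-similar variables, the linearization of \eqref{eq:NS} at the Oseen vortex is $\p_\tau g=\Ls g-\Gamma\div\Bs g$, where
\begin{equation}
\Ls\coloneqq\Delta+\tfrac12x\cdot\nabla+1,\qquad\Bs g\coloneqq U^1g+G^1\,\Ks\ast g.
\end{equation}
Let $S(\tau)$ be the semigroup of this linear equation, defined through Duhamel's formula with respect to $e^{\tau\Ls}$. We use three published results.

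\begin{itemize}
\item[(NS1)] For $\bom^0\in L^1$, equation \eqref{eq:NS} has a unique solution in $C([0,\infty);L^1)\cap C((0,\infty);L^\infty)$. It depends continuously on the datum, and its $L^r$ norms do not increase. For $j\geq0$ and $1\leq r\leq\infty$,
\[
\|\nabla^j\bom^t\|_{L^r}\leq C_j\,t^{-1+\frac1r-\frac j2},
\]
where $C_j$ depends on the datum only through an upper bound for $\|\bom^0\|_{L^1}$. See \cite{BA,Kato} and \cite[Chapter 2]{GGS}.
\item[(NS2)] A mild solution in $C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$ and converges weak-$*$ to $\gamma\delta_0$ as $t\to0$, for some $\gamma\in\R$, equals $\gamma G^t$. See \cite{GW} and \cite[Theorem 1.1]{GG}.
\item[(NS3)] For every $\Gamma\in\R$, one has $\|S(\tau)g\|_{L^2(3)}\leq Ce^{-\tau/4}\|g\|_{L^2(3)}$ whenever $\int g\,dx=0$. See \cite[Proposition 4.12]{GW}.
\end{itemize}

Set $\X_m\coloneqq\dot H^{-3/2}\cap L^2(m)$ and $\theta(\tau)\coloneqq(1+\tau^{-1/2})e^{-\tau/4}$. The point of the next lemma is that $\Bs$ gains one power of $|x|$.

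\begin{lemma}\label{lem:semi}
For $\tau>0$,
\begin{align}
\|\Bs g\|_{L^2(m+1)}&\leq C\|g\|_{\X_m},&&m=0,1,2,\label{eq:B}\\
\|e^{\tau\Ls}g\|_{\X_0}&\leq Ce^{-\tau/4}\|g\|_{\X_0},\label{eq:L0}\\
\|e^{\tau\Ls}\div F\|_{\X_m}&\leq C\theta(\tau)\|F\|_{L^2(m)},&&m=1,2,3,\label{eq:Ldiv}\\
\|S(\tau)\div F\|_{\X_3}&\leq C\theta(\tau)\|F\|_{L^2(3)}.\label{eq:Sdiv}
\end{align}
\end{lemma}
\begin{proof}
The bound \eqref{eq:B} follows from $|U^1|\leq C(1+|x|)^{-1}$ and $\|\Ks\ast g\|_{L^2}\leq C\|g\|_{\X_0}$.

With $a\coloneqq1-e^{-\tau}$, we have $\widehat{e^{\tau\Ls}g}(k)=e^{-a|k|^2}\hat g(e^{-\tau/2}k)$. A change of variables gives
\begin{equation}\label{eq:Lneg}
\|e^{\tau\Ls}g\|_{\dot H^{-3/2}}\leq\big\||k|^{-3/2}\hat g(e^{-\tau/2}k)\big\|_{L^2(dk)}=e^{-\tau/4}\|g\|_{\dot H^{-3/2}}.
\end{equation}
For $\tau\geq1$, the same quantity controls $\|e^{\tau\Ls}g\|_{L^2}$, because $e^{-a|k|^2}\leq C|k|^{-3/2}$. For $\tau\leq1$, we use $\|e^{\tau\Ls}g\|_{L^2}\leq e^{\tau/2}\|g\|_{L^2}$. This proves \eqref{eq:L0}.

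The $\dot H^{-3/2}$ part of \eqref{eq:Ldiv} follows from \eqref{eq:Lneg} and the embeddings $L^2(1)\subset L^{4/3}\subset\dot H^{-1/2}$. For the weighted part, we must bound the $H^m$ norm of
\[
e^{-\tau/2}e^{-a|k|^2}k\cdot\hat F(e^{-\tau/2}k).
\]
If $\tau\leq1$, then $ke^{-a|k|^2}$ and its derivatives are $O(\tau^{-1/2})$, which suffices. If $\tau\geq1$, then $ke^{-a|k|^2}$ is bounded in the Schwartz class. A term in which at least one derivative falls on $\hat F$ then has $L^2$ norm at most $Ce^{-\tau/2}\|\hat F\|_{H^m}$. By H\"older's inequality, the other terms are at most $Ce^{-\tau/4}\|\hat F\|_{L^4}\leq Ce^{-\tau/4}\|\hat F\|_{H^1}$. This proves \eqref{eq:Ldiv}.

Finally, $g(\tau)\coloneqq S(\tau)\div F$ satisfies
\[
g(\tau)=e^{\tau\Ls}\div F-\Gamma\int_0^\tau e^{(\tau-r)\Ls}\div\Bs g(r)\,dr.
\]
For $\tau\leq1$, the bound \eqref{eq:Sdiv} follows from \eqref{eq:B}, \eqref{eq:Ldiv}, and the singular Gr\"onwall lemma. For $\tau\geq1$, apply (NS3) to $g(1)$. Here we use that $\|g\|_{\X_3}\leq C\|g\|_{L^2(3)}$ for functions of mean zero, since these satisfy $|\hat g(k)|\leq C|k|\|g\|_{L^2(3)}$.
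\end{proof}

\subsection{Compactness and decay}
Define
\begin{equation}
V(t)\coloneqq t^{-1/4}\|\bom^t-\Gamma G^t\|_{\dot H^{-3/2}}.
\end{equation}
The scaling $\bom^t\mapsto\lambda^2\bom^{\lambda^2t}(\lambda\,\cdot)$ preserves \eqref{eq:NS} and $\bar M$. It replaces $\ell$ by $\ell/\lambda$ and $V(t)$ by $V(\lambda^2t)$. We first prove a qualitative statement. Deducing asymptotics from uniqueness by rescaling is a classical device (see \cite{Carpio,GGS}). We combine it with translations to compensate for the lack of localization.

\begin{lemma}\label{lem:soft}
For each $\ep>0$, there is a $t_\ep>0$ such that every solution as in \cref{prop:NS} satisfies $V(t)\leq\ep$ for all $t\geq t_\ep\ell^2$.
\end{lemma}
\begin{proof}
By scaling, it suffices to show that $V_n(1)\to0$ for any sequence of solutions $\bom_n$ with $\ell_n\to0$. Let $x_n\in\R^2$ be arbitrary. After passing to a subsequence, either $x_n\to x_*$ or $|x_n|\to\infty$.

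By (NS1), a further subsequence of $\bom_n^t(\cdot+x_n)$ converges locally smoothly on $(0,\infty)\times\R^2$ to a function $\om_*$. The velocities converge locally uniformly, since the vorticities are bounded in $L^1$ and $\Ks$ vanishes at infinity. The bounds in (NS1), and the resulting bounds on time derivatives in $L^1\cap L^\infty$, pass to the limit. Hence $\om_*$ is a mild solution in $C((0,\infty);L^1\cap L^\infty)$ that is bounded in $L^1$. For $\phi\in C_c^\infty$, the equation and \eqref{eq:sym} give
\[
\big|\langle\bom_n^t(\cdot+x_n),\phi\rangle-\Gamma\phi(-x_n)\big|\leq C_\phi\big(t+\ell_n^{1/2}\big).
\]
So the initial trace of $\om_*$ is $\Gamma\delta_{-x_*}$ in the first case and $0$ in the second. By (NS2), $\om_*^t$ is $\Gamma G^t(\cdot+x_*)$ or $0$, respectively. In both cases, $\bom_n^1(x_n)-\Gamma G^1(x_n)\to0$ along the subsequence.

As the points $x_n$ were arbitrary, $\bom_n^1\to\Gamma G^1$ in $L^\infty$. The $L^1$ bound then gives convergence in $L^2$. Therefore, for any fixed $r>0$, the contribution of $|k|\geq r$ to $V_n(1)^2$ tends to zero. By \eqref{eq:sym} again,
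\[
|\hat{\bom}_n^1(k)-\Gamma e^{-|k|^2}|\leq|\hat{\bom}_n^0(k)-\Gamma|+C|k|^2,
\]
so the contribution of $|k|\leq r$ is at most $C(\ell_n+r^3)$. Let $n\to\infty$ and then $r\to0$.
\end{proof}

\begin{proof}[Proof of \cref{prop:NS}]
Let $\ep\in(0,1)$ be chosen below. By \cref{lem:soft} and scaling, we may assume that $t_\ep\ell^2=1$, so that $V(t)\leq\ep$ for $t\geq1$. For $t=e^\tau\geq1$, put
\[
z(\tau,x)\coloneqq t\,(\bom^t-\Gamma G^t)(\sqrt t\,x),\qquad v\coloneqq\Ks\ast z.
\]
Then $\|z(\tau)\|_{\dot H^{-3/2}}=V(t)$ and $\|v(\tau)\|_{L^2}=\|\bar u^t-\Gamma U^t\|_{L^2}$. The function $z$ solves
\begin{equation}\label{eq:z}
\p_\tau z=\Ls z-\Gamma\div\Bs z+h,\qquad h\coloneqq-\curl\div(v\otimes v).
\end{equation}
By (NS1), $z$ is bounded in every Sobolev space $H^j$, uniformly in $\tau\geq0$. Interpolating between $\dot H^{-3/2}$ and these spaces gives
\begin{equation}\label{eq:interp}
\|v\|_{H^2}\leq CV^{3/4},\qquad\|h\|_{\X_0}\leq C\|v\otimes v\|_{H^2}\leq CV^{3/2}.
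\end{equation}

We expand the solution until the remainder is localized enough for (NS3) to apply. Define
\begin{align*}
z_0(\tau)&\coloneqq e^{\tau\Ls}z(0)+\int_0^\tau e^{(\tau-r)\Ls}h(r)\,dr,\\
z_j(\tau)&\coloneqq-\Gamma\int_0^\tau e^{(\tau-r)\Ls}\div\Bs z_{j-1}(r)\,dr,\qquad j=1,2,\\
z_3(\tau)&\coloneqq-\Gamma\int_0^\tau S(\tau-r)\div\Bs z_2(r)\,dr.
\end{align*}
For $\tau_1<\infty$, write $[g]_m\coloneqq\sup_{0\leq\tau\leq\tau_1}e^{\tau/8}\|g(\tau)\|_{\X_m}$. Since $e^{\tau/8}\theta(\tau)$ is integrable, \cref{lem:semi} gives
\[
[z_0]_0\leq C+C[h]_0,\qquad[z_j]_j\leq C[z_{j-1}]_{j-1},\quad j=1,2,3,
\]
with constants independent of $\tau_1$ and $\ep$.

Both $z$ and $z_0+z_1+z_2+z_3$ solve the equation $g=z_0-\Gamma\int_0^\tau e^{(\tau-r)\Ls}\div\Bs g\,dr$ in $L^\infty([0,\tau_1];\X_0)$. They coincide, by \eqref{eq:B}, \eqref{eq:Ldiv}, and the singular Gr\"onwall lemma. With \eqref{eq:interp}, we conclude that
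\[
[z]_0\leq C+C[h]_0\leq C+C\ep^{1/2}[z]_0.
\]
Fix $\ep$ so small that the last term can be absorbed, and let $\tau_1\to\infty$. Then $V(t)\leq Ct^{-1/8}$, and \eqref{eq:interp} gives $\|v\|_{L^2}\leq Ct^{-3/32}\leq Ct^{-1/16}$ for $t\geq1$. Undoing the scaling completes the proof.
\end{proof}

\section{Convergence to the Oseen vortex}\label{sec:equi}
We first show that the stochastic inviscid flow stays close to an exact solution of \eqref{eq:NS} for long times. Fix a radial function $\varphi$ such that $\hat\varphi$ is smooth, takes values in $[0,1]$, equals one for $|k|\leq\rho/2$, and vanishes for $|k|\geq\rho$.

\begin{prop}\label{prop:shadow}
Let $T\geq1$, $A\geq2$, and $s\in[T,2T]$. Let $\bom$ solve \eqref{eq:NS} on $[s,\infty)$ with $\bom^s=\varphi\ast\om^s$. Then for every $\lambda>0$,
\begin{equation}
\P\Big(Z^s\leq\frac AT,\ \sup_{s\leq t\leq2A^3T}\|u^t-\bar u^t\|_{L^2}>\lambda\Big)\leq\frac{A^C}{\lambda^2}\Big(\E\,\Ec^s+T^{-1/12}+\Phi(T^{-1/4})\Big).
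\end{equation}
\end{prop}

The proof rests on a relative energy inequality.

\begin{lemma}\label{lem:rel}
Let $\bom$ be a reference solution for which $\Lambda^t\coloneqq\int|\hat{\bom}^t|\,dk$ is finite. Set $\zeta\coloneqq\om-\bom$ and $Y^t\coloneqq\|u^t-\bar u^t\|_{L^2}^2$. If $\E Y^s<\infty$, then the drift of $Y$ is at most
\begin{equation}\label{eq:rel}
-\int D|\hat\zeta^t|^2dk+2\Lambda^tY^t+e^t,\qquad\text{where }e^t\coloneqq C\int\Phi\,|\hat{\bom}^t|\,dk.
\end{equation}
\end{lemma}
\begin{proof}
Apply \cref{lem:ito} with $f=|k|^{-2}$. By \cref{lem:ang} and the $L^1$ bounds, the first integrand in \eqref{eq:ito} is
\[
\Phi|\hat\om|^2-2\ka|\hat\zeta|^2=-D|\hat\zeta|^2+\Phi\big(|\hat\om|^2-|\hat\zeta|^2\big)\leq-D|\hat\zeta|^2+C\Phi|\hat{\bom}|.
\]
Let $w\coloneqq u-\bar u\in H^1$. We have $\nabla\Ts_f\zeta=w^\perp$, $u\om-\bar u\bom=w\om+\bar u\zeta$, and $\zeta w^\perp=w\cdot\nabla w-\frac12\nabla|w|^2$. So the nonlinear term equals
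\[
2\int\zeta\,\bar u\cdot w^\perp dx=-2\int w\cdot(w\cdot\nabla\bar u)\,dx\leq2\|\nabla\bar u\|_{L^\infty}Y\leq2\Lambda Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{prop:shadow}]
By the choice of $\varphi$, we have $\|\bom^s\|_{L^1}\leq C$, $\|\bom^s\|_{L^2}^2\leq Z^s$, and $Y^s\leq\Ec^s$. We work on the event $\mathcal A\coloneqq\{Z^s\leq A/T\}\in\Fc^s$ and set $t_1\coloneqq2A^3T$. By (NS1),
\[
\|\bom^{s+r}\|_{L^2}\leq C\min\big(r^{-1/2},(A/T)^{1/2}\big),\qquad\|\Delta\bom^{s+r}\|_{L^2}\leq Cr^{-3/2}.
\]
Since $\int|\hat g|\,dk\leq C\|g\|_{L^2}^{1/2}\|\Delta g\|_{L^2}^{1/2}$, it follows that
\begin{equation}\label{eq:Lam}
\Lambda^{s+r}\leq C\min\big(r^{-1},(A/T)^{1/4}r^{-3/4}\big),\qquad\int_s^{t_1}\Lambda^t\,dt\leq C\log A.
\end{equation}

To estimate $e^{s+r}$, we use $\Phi\leq2\ka$ and \eqref{eq:Lam} when $r\leq T^{2/3}$. When $r\geq T^{2/3}$, we split the frequencies at $|k|=T^{-1/4}$ and use Cauchy--Schwarz to get
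\[
e^{s+r}\leq C\Phi(T^{-1/4})\Lambda^{s+r}+CT^{1/4}\|\Delta\bom^{s+r}\|_{L^2}.
\]
Integrating these bounds gives
\begin{equation}\label{eq:err}
\int_s^{t_1}e^t\,dt\leq CA^{1/4}T^{-1/12}+C\Phi(T^{-1/4})\log A.
\end{equation}
The functions $\Lambda$ and $e$ are $\Fc^s$-measurable. So by \cref{lem:rel}, the process
\[
\indic_{\mathcal A}\Big(\exp\Big(-2\int_s^t\Lambda^r\,dr\Big)Y^t+\int_t^{t_1}e^r\,dr\Big),\qquad s\leq t\leq t_1,
\]
is a nonnegative continuous supermartingale. The maximal inequality, together with \eqref{eq:Lam} and \eqref{eq:err}, proves the claim.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let $T\geq1$ and let $A$ be large. By \cref{prop:apriori}, there is a deterministic time $s\in[T,2T]$ with $\E Z^s\leq C/T$ and $\E\,\Ec^s\leq3\eta(T)$. Let $\bom$ be as in \cref{prop:shadow}. From \eqref{eq:low} and the identity $\hat{\bom}^s-\Gamma=\hat\varphi(\hat\om^s-\Gamma)+\Gamma(\hat\varphi-1)$, we get
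\[
\E\,\|\bom^s-\Gamma\delta_0\|_{\dot H^{-3/2}}^2\leq C+C\int\frac{\min(1,|k|^2s)}{|k|^3}\,dk\leq C\sqrt T.
\]
So outside an event of probability at most $C/A$, we have $Z^s\leq A/T$, and $\bom^s$ satisfies the hypotheses of \cref{prop:NS} with $\ell=A\sqrt T$.

For $t\in[A^3T,2A^3T]$, we have $\ell^2/(t-s)\leq2/A$. Hence \cref{prop:NS} gives $\|\bar u^t-\Gamma U^{t-s}\|_{L^2}\leq CA^{-1/16}$. By Plancherel's theorem, $\|U^{t-s}-U^t\|_{L^2}\leq Cs/(t-s)\leq CA^{-3}$. Now apply \cref{prop:shadow} with $\lambda=A^{-1/16}$. We obtain a constant $C_0$ such that for all $T\geq1$ and $A\geq C_0$,
\begin{equation}\label{eq:key}
\P\Big(\sup_{A^3T\leq t\leq2A^3T}\|u^t-\Gamma U^t\|_{L^2}>C_0A^{-1/16}\Big)\leq\frac{C_0}A+A^{C_0}\varepsilon(T),
\end{equation}
where $\varepsilon(T)\coloneqq\eta(T)+T^{-1/12}+\Phi(T^{-1/4})\to0$. Letting $T\to\infty$ and then $A\to\infty$ shows that $\|u^t-\Gamma U^t\|_{L^2}\to0$ in probability.

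\medskip
\emph{Almost sure convergence.} Under \eqref{eq:H}, \cref{prop:apriori} and \eqref{eq:PhiD} give $\varepsilon(T)\leq CT^{-c_1}$ for some $c_1>0$. Set $\delta\coloneqq c_1/(2C_0)$. For large integers $n$, apply \eqref{eq:key} with $A=T^\delta$ and with $T$ determined by $A^3T=2^n$. The right-hand sides are summable in $n$. The Borel--Cantelli lemma gives \eqref{eq:as} with $\beta=\frac{\delta}{16(1+3\delta)}$.

\medskip
\emph{Convergence in mean square.} We return to a general spectrum and use Schonbek's Fourier splitting \cite{Schonbek}. From now on, the reference solution is $\bom^t=\Gamma G^t$ for $t\geq1$, so $\zeta^t=\om^t-\Gamma G^t$. By \eqref{eq:low},
\begin{equation}\label{eq:lowz}
\E\,|\hat\zeta^t(k)|^2\leq C\min(1,|k|^2t).
\end{equation}
In particular, $y(t)\coloneqq\E Y^t$ is finite. In \cref{lem:rel}, we have $\Lambda^t=|\Gamma|/(4\pi\ka t)$, and $e^t=o(1/t)$ because $\Phi(0+)=0$. Thus, with $\tilde\Dc(t)\coloneqq\E\int D|\hat\zeta^t|^2dk$ and $C_1\coloneqq|\Gamma|/(2\pi\ka)$,
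\begin{equation}\label{eq:y}
y'+\tilde\Dc\leq\frac{C_1}{t}\,y+o(1/t).
\end{equation}

Choose $R$ so that $\ka R^2=C_1+1$. Let $y_R(t)$ be the contribution to $y(t)$ of the frequencies $|k|\leq R/\sqrt t$. We claim that $y_R(t)\to0$. For $0<r<R$, the frequencies $|k|\leq r/\sqrt t$ contribute at most $Cr^2$, by \eqref{eq:lowz}. The integral of $|k|^{-2}|\hat\zeta^t|^2$ over $r/\sqrt t\leq|k|\leq R/\sqrt t$ is at most $C\log(R/r)$. It is also at most $Y^t$, which tends to zero in probability. The claim follows from bounded convergence.

Splitting the remaining frequencies at $|k|=\rho$ gives
\[
y\leq y_R+\frac{t}{\ka R^2}\tilde\Dc+2\E\,\Ec^t+o(1).
\]
Inserting this in \eqref{eq:y}, we find $(ty)'\leq C\,\E\,\Ec^t+o(1)$. Since $\eta(T)\to0$, a dyadic decomposition shows that $\int_1^t\E\,\Ec^r\,dr=o(t)$. Hence $y(t)\to0$, which is \eqref{eq:ms}.
\end{proof}

\begin{remark}\label{rem:smooth}
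Suppose that $\q$ has a bounded density and that $\q(\{|\xi|\geq r\})\geq ce^{-(\log r)^2}$ for $r\geq1$. This allows noises that are $C^\infty$ in space. By \eqref{eq:PhiD} and \eqref{eq:eta}, $\varepsilon(T)\leq Ce^{-\sqrt{\log T}}$. Taking $A=(\log T)^2$ and $A^3T=2^n$ in \eqref{eq:key}, we again obtain almost sure convergence.
\end{remark}

\begin{proof}[Proof of \cref{thm:clt}]
Use the components of $x\chi(x/R)$ as test functions in \eqref{eq:weak}. Their second derivatives are $O(1/R)$, so by \eqref{eq:sym} the drift vanishes as $R\to\infty$. Their gradients are bounded and converge pointwise to constants. Hence $P^t$ exists and is the continuous martingale
\[
P^t=\int x\,\om^0dx+\sum_j\int_0^t\langle\om^r,\sigma_j\rangle\,dW_j^r.
\]
Let $q$ be the density in \eqref{eq:kraich}, for which $\ka=\frac{\pi\nu^2}{4\alpha}$. By \eqref{eq:cov}, the quadratic variation of $P$ is
\begin{equation}\label{eq:PP}
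[P]^t=\int_0^t\!\!\int\frac{\xi^\perp\otimes\xi^\perp}{|\xi|^2}\,|\hat\om^r(\xi)|^2q(\xi)\,d\xi\,dr.
\end{equation}
If we replace $\om^r$ by $\Gamma G^r$, the inner integral becomes
\[
\frac{\Gamma^2}2\int e^{-2\ka r|\xi|^2}q(\xi)\,d\xi\ \I=\Big(\frac{\pi\nu^2\Gamma^2}{4\ka r}+o(1/r)\Big)\I=\Big(\frac{\alpha\Gamma^2}{r}+o(1/r)\Big)\I.
\]
To estimate the error, note that $q\leq CD$ by \eqref{eq:PhiD}. Integrating \eqref{eq:y} and using $y\to0$ gives
\[
\E\int_1^t\!\!\int|\hat\zeta^r(\xi)|^2q(\xi)\,d\xi\,dr\leq C\int_1^t\tilde\Dc(r)\,dr=o(\log t).
\]
By Cauchy--Schwarz, the cross term in \eqref{eq:PP} is also $o(\log t)$ in $L^1(\Omega)$. Therefore $[P]^t/\log t\to\alpha\Gamma^2\I$ in $L^1(\Omega)$. The central limit theorem for continuous martingales completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ARS} S. Aryan, M. Rosenzweig, and G. Staffilani, \emph{Trend to equilibrium for flows with random diffusion}, arXiv:2307.03147.
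\bibitem{BA} M. Ben-Artzi, \emph{Global solutions of two-dimensional Navier--Stokes and Euler equations}, Arch. Ration. Mech. Anal. 128 (1994).
\bibitem{BFM} Z. Brze\'zniak, F. Flandoli, and M. Maurelli, \emph{Existence and uniqueness for stochastic 2D Euler flows with bounded vorticity}, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{BNSW} T. Buckmaster, A. Nahmod, G. Staffilani, and K. Widmayer, \emph{The surface quasi-geostrophic equation with random diffusion}, arXiv:1806.03734.
\bibitem{Carpio} A. Carpio, \emph{Asymptotic behavior for the vorticity equations in dimensions two and three}, Comm. Partial Differential Equations 19 (1994).
\bibitem{CM} M. Coghi and M. Maurelli, \emph{Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity}, arXiv:2308.03216.
\bibitem{DE} T. D. Drivas and T. M. Elgindi, \emph{Singularity formation in the incompressible Euler equation in finite and infinite time}, EMS Surv. Math. Sci. 10 (2023).
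\bibitem{FGL1} F. Flandoli, L. Galeati, and D. Luo, \emph{Scaling limit of stochastic 2D Euler equations with transport noises to the deterministic Navier--Stokes equations}, arXiv:1905.12352.
\bibitem{FGL2} F. Flandoli, L. Galeati, and D. Luo, \emph{Quantitative convergence rates for scaling limit of SPDEs with transport noise}, arXiv:2104.01740.
\bibitem{FP} F. Flandoli and U. Pappalettera, \emph{2D Euler equations with Stratonovich transport noise as a large scale stochastic model reduction}, arXiv:2101.03096.
\bibitem{Gal} L. Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. 8 (2020).
\bibitem{GGM} L. Galeati, F. Grotto, and M. Maurelli, \emph{Anomalous regularization in Kraichnan's passive scalar model}, arXiv:2407.16668.
\bibitem{GL} L. Galeati and D. Luo, \emph{Weak well-posedness by transport noise for a class of 2D fluid dynamics equations}, arXiv:2305.08761.
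\bibitem{GLP} L. Galeati, E. Luongo, and U. Pappalettera, \emph{Anomalous properties of 2D active scalars perturbed by rough transport noise}, arXiv:2609.25897.
\bibitem{GG} I. Gallagher and Th. Gallay, \emph{Uniqueness for the two-dimensional Navier--Stokes equation with a measure as initial vorticity}, Math. Ann. 332 (2005); arXiv:math/0406297.
\bibitem{GW} Th. Gallay and C. E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. 255 (2005); arXiv:math/0402449.
\bibitem{GY} B. Gess and I. Yaroslavtsev, \emph{Stabilization by transport noise and enhanced dissipation in the Kraichnan model}, arXiv:2104.03949.
\bibitem{GGS} M.-H. Giga, Y. Giga, and J. Saal, \emph{Nonlinear Partial Differential Equations: Asymptotic Behavior of Solutions and Self-Similar Solutions}, Birkh\"auser, 2010.
\bibitem{Holm} D. D. Holm, \emph{Variational principles for stochastic fluid dynamics}, Proc. R. Soc. A 471 (2015).
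\bibitem{Kato} T. Kato, \emph{The Navier--Stokes equation for an incompressible fluid in $\R^2$ with a measure as the initial vorticity}, Differential Integral Equations 7 (1994).
\bibitem{K68} R. H. Kraichnan, \emph{Small-scale structure of a scalar field convected by turbulence}, Phys. Fluids 11 (1968).
\bibitem{K76} R. H. Kraichnan, \emph{Eddy viscosity in two and three dimensions}, J. Atmos. Sci. 33 (1976).
\bibitem{LT} D. Luo and B. Tang, \emph{Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus}, arXiv:2611.12003.
\bibitem{RS} M. Rosenzweig and G. Staffilani, \emph{Global solutions of aggregation equations and other flows with random diffusion}, arXiv:2109.09892.
\bibitem{Schochet} S. Schochet, \emph{The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation}, Comm. Partial Differential Equations 20 (1995).
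\bibitem{Schonbek} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 88 (1985).
\bibitem{Squire} H. B. Squire, \emph{The growth of a vortex in turbulent flow}, Aeronaut. Quart. 16 (1965).
\end{thebibliography}

\end{document}
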